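\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\lin}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[A short proof of the multiscale decomposition]{A Short Proof of the
Multiscale Decomposition of Stochastic Bistable Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"uger and Stannat showed that a bistable front driven by small additive noise
is, to first order, a randomly shifted travelling wave plus a Gaussian
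fluctuation, with an explicit error bound in a weighted Sobolev norm. We give a
short, self-contained proof. It rests on one pathwise estimate for the heat
equation and on Taylor's formula for the wave profile. Finite and immediate
relaxation of the phase are covered by the same argument, and fewer assumptions on
the reaction term are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu,b>0$. We are concerned with the stochastic reaction-diffusion equation
\begin{equation}\label{RDE}
dv(t)=\big[\nu\Delta v(t)+bf(v(t))\big]\,dt+\eps\,dW(t),\qquad t\in[0,T],
\end{equation}
on the real line, where $T>0$ is fixed, $W$ is a $Q$-Wiener process and
$0<\eps\le1$. The reaction term $f\in C^2(\R)$ is bistable,
\begin{equation}\tag{\bf A}
\begin{aligned}
&f(0)=f(a)=f(1)=0\quad\text{for some }a\in(0,1),\\
&f<0\text{ on }(0,a),\qquad f>0\text{ on }(a,1),\qquad f'(0),\,f'(1)<0<f'(a),
\end{aligned}
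\end{equation}
and one-sided Lipschitz,
\begin{equation}\tag{\bf B}
\eta_1:=\sup_{\R}f'<\infty .
\end{equation}
By \cite{FM}, condition ({\bf A}) provides a speed $c\in\R$ and an increasing
profile $\hat v$ with
\begin{equation}\label{tw}
c\,\hat v'=\nu\,\hat v''+bf(\hat v),\qquad \hat v(-\infty)=0,\quad \hat v(+\infty)=1 .
\end{equation}
Thus $\hat v(\cdot+ct)$ solves the equation without noise.

\medskip\noindent
Kr\"uger and Stannat \cite{KS} proved that, for $0<q<\frac12$ and with probability
tending to one as $\eps\to0$, the solution starting from $\hat v+\eps\eta$ satisfies
\begin{equation}\label{decomp}
v(t)=\hat v\big(\cdot+ct+\eps C_0^m(t)\big)+\eps u_0^m(t)+O(\eps^{2-2q}).
\end{equation}
The phase $C_0^m$ and the fluctuation $u_0^m$ solve linear stochastic equations.
They depend on the rate $m$ at which the phase relaxes towards the position of the
front. The case $m<\infty$ is Theorem 3.3 of \cite{KS}, and the case $m=\infty$ is
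Theorem 3.5.

\medskip\noindent
The method of \cite{KS} builds on \cite{St,Lang} and was extended to
FitzHugh--Nagumo pulses in \cite{EGK}; other ways of following the phase are
developed in \cite{InLa,HH}. In \cite{KS} one derives an evolution equation for the
error in \eqref{decomp}. Its three forcing terms are estimated, together with their
spatial derivatives, by means of the evolution family of the linearisation. One of
them requires an integration by parts in time and five derivatives of $\hat v$. The
case $m=\infty$ is then reached by a separate limiting argument.

\medskip\noindent
The work closest to ours is that of Gnann, Westdorp and van Winden \cite{GWW} on a
forced nonlinear Schr\"odinger equation; see also \cite{vW}. They first expand the
solution around the \emph{unshifted} wave, as in the usual small-noise expansions
\cite{ADM}, and only afterwards extract the phase by Taylor's formula. We take this
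order of steps from them. Their estimates use the semigroup of the linearisation
and moment bounds for stochastic convolutions, and their phase is the analogue of
the case $m=\infty$. In the present problem three observations make the argument
elementary.
\begin{enumerate}[(i)]
\item The moving weight of \cite{KS} solves the backward heat equation. Hence the
heat kernel alone controls the norm of the theorem, and it also supplies the spatial
derivative. Only pointwise bounds on the reaction term are needed, and the
linearised flow is never estimated separately (Lemma \ref{lem:heat}).
\item All the decay of the wave that is needed can be read off from one function
with a single change of monotonicity. This replaces the asymptotic analysis of the
tails (Lemma \ref{lem:wave}).
\item Each $C_0^m$ is a time average of $C_0^\infty$, and $u_0^m+C_0^m\hat
v'(\cdot+ct)$ does not depend on $m$. Hence all $m\in(0,\infty]$ are treated at
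once, on one event, without a passage to the limit (Lemma \ref{lem:phase}).
\end{enumerate}
Apart from the existence of the wave and textbook facts on linear equations,
everything is proved below, including well-posedness. The further hypotheses of
\cite{KS}, namely $f\in C^3$, $f''(0)>0>f''(1)$, polynomial growth bounds and
$c\ge0$, are not used. The main result is Theorem \ref{thm:main}. Its proof is
complete at the end of Section \ref{sec:main}; Section \ref{sec:extra} adds two
consequences.

\section{The Equation in Weighted Sobolev Spaces}

\subsection{The weight and the wave profile}

Put
\[
\varphi=\hat v',\qquad \rho(x)=Ze^{-\frac c\nu x},\qquad \Psi=\rho\varphi ,
\]
with a constant $Z>0$. A subscript $t$ on $\hat v,\varphi,\rho,\Psi$ denotes the
shift by $ct$, so that $\hat v_t=\hat v(\cdot+ct)$ and $\rho_t=e^{-c^2t/\nu}\rho$.
Let $H_t=L^2(1+\rho_t)$ and $X_t=H^1(1+\rho_t)$, with norms
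\[
\|h\|_{H_t}^2=\int h^2(1+\rho_t)\,dx,\qquad
\|h\|_{X_t}^2=\|h\|_{H_t}^2+\|\partial_xh\|_{H_t}^2 .
\]
For $t\in[0,T]$ these norms are uniformly equivalent to those of $H:=H_0$ and
$X:=X_0$. We have
\begin{equation}\label{elem}
\|h\|_\infty\le\|h\|_{X_t},\qquad \|h(\cdot+ct)\|_{X_t}=\|h\|_X,\qquad
\|h(\cdot+y)\|_{X_t}\le e^{\frac{|cy|}{2\nu}}\|h\|_{X_t},
\end{equation}
and the last two relations also hold for the $H$-norms. For paths we write
$\|w\|_\tau=\sup_{t\le\tau}\|w(t)\|_{X_t}$ and $|C|_\tau=\sup_{t\le\tau}|C(t)|$.
The bracket $\lb g,h\rb=\int gh\,dx$ carries no weight.

\begin{lemma}\label{lem:wave}
The functions $\varphi$ and $\varphi'$ belong to $X$. There is a constant $K_0$ with
\begin{equation}\label{taylor}
\|\hat v_t(\cdot+y)-\hat v_t-y\varphi_t\|_{X_t}\le K_0\,y^2
\qquad\text{for all }|y|\le1,\ t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=\nu(1+\rho)\varphi-c\hat v$. Then $\Phi\ge-|c|$, and \eqref{tw} gives
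\[
\Phi'=-b(1+\rho)f(\hat v).
\]
By ({\bf A}), $\Phi$ increases up to a point where $\hat v=a$ and decreases
afterwards. So $\Phi$ is bounded and $\Phi'$ is integrable. In other words,
\[
(1+\rho)\varphi\in L^\infty,\qquad (1+\rho)f(\hat v)\in L^1 .
\]
Since $\varphi\in L^1$ and $f(\hat v)\in L^\infty$, both $\varphi$ and $f(\hat v)$
lie in $H$. The equations
\begin{equation}\label{ode}
\nu\varphi'=c\varphi-bf(\hat v),\qquad \nu\varphi''=c\varphi'-bf'(\hat v)\varphi
\end{equation}
now give $\varphi',\varphi''\in H$. Finally,
\[
\hat v_t(\cdot+y)-\hat v_t-y\varphi_t=y^2\int_0^1(1-s)\,\varphi'(\cdot+ct+sy)\,ds,
\]
so \eqref{elem} yields \eqref{taylor} with $K_0=\frac12e^{|c|/(2\nu)}\|\varphi'\|_X$.
\end{proof}

The monotonicity of $\rho\varphi$ on a half-line, which this argument extends,
appears in the proof of \cite[Lemma 2.7]{KS}. From now on $Z$ is chosen so that
$\lb\varphi,\Psi\rb=1$. By the Cauchy--Schwarz inequality,
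$|\lb h,\Psi_t\rb|\le\|h\|_{H_t}$.

\subsection{An estimate for the heat equation}

Let $p_th(x)=E\,h(x+\xi_t)$, where $\xi_t\sim N(0,2\nu t)$. As an average of
translations, $(p_t)$ is a $C_0$-semigroup on $H$ and on $X$. Write
\[
(p*g)(t)=\int_0^tp_{t-s}\,g(s)\,ds .
\]
Equations are understood in integrated form in $t$ and in the sense of
distributions in $x$. By Duhamel's principle, two paths $w,g\in C([0,T];H)$ satisfy
$\partial_tw=\nu\Delta w+g$, $w(0)=0$, if and only if $w=p*g$.

\begin{lemma}\label{lem:heat}
Let $\ell\ge0$ and $y\in C([0,T];X)$.
\begin{enumerate}[(i)]
\item Let $g,h\in C([0,T];H)$ and $w=y+p*g$. Then $w\in C([0,T];X)$. If
$|g|\le\ell(|w|+|h|)$ on $[0,\tau]\times\R$ for some $\tau\le T$, then
\[
\|w\|_\tau\le K\Big(\|y\|_\tau+\sup_{t\le\tau}\|h(t)\|_{H_t}\Big),
\]
where $K\ge1$ depends only on $\ell,\nu,T$.
\item Let $F:[0,T]\times\R\times\R\to\R$ be continuous, $\ell$-Lipschitz in its last
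argument, and zero when that argument is zero. Then $w=y+p*F(\cdot,\cdot,w)$ has a
unique solution in $C([0,T];X)$, which is the limit of the Picard iterates.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\partial_xp_th(x)=E[\xi_t\,h(x+\xi_t)]/(2\nu t)$, the Cauchy--Schwarz
inequality gives
\[
(p_th)^2+(\partial_xp_th)^2\le k(t)^2\,p_t(h^2),\qquad
k(t):=\Big(1+\frac1{2\nu t}\Big)^{1/2}.
\]
The heat kernel is symmetric, and $p_t\rho=e^{c^2t/\nu}\rho$ (as in
\cite[Lemma 2.4]{KS}) means that $p_{t-s}(1+\rho_t)=1+\rho_s$. Integration against
$1+\rho_t$ therefore gives
\begin{equation}\label{smooth}
\|p_{t-s}h\|_{X_t}\le k(t-s)\,\|h\|_{H_s},\qquad 0\le s<t\le T .
\end{equation}
As $k$ is integrable on $(0,T)$, dominated convergence shows that
$(p*g)(t)=\int_0^tp_s\,g(t-s)\,ds$ is continuous in $X$.

Choose $\lambda\ge0$ with $\ell\int_0^Te^{-\lambda s}k(s)\,ds\le\frac12$, and put
$N(w)=\sup_{t\le\tau}e^{-\lambda t}\|w(t)\|_{X_t}$. In the situation of (i),
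\eqref{smooth} gives
\[
N(p*g)\le\tfrac12N(w)+\tfrac12\sup_{t\le\tau}\|h(t)\|_{H_t}.
\]
Insert this in $N(w)\le\|y\|_\tau+N(p*g)$ to obtain (i) with $K=2e^{\lambda T}$.

In (ii), $F(\cdot,\cdot,w)\in C([0,T];H)$ by dominated convergence. The same bound,
applied to differences with $\tau=T$, shows that $w\mapsto y+p*F(\cdot,\cdot,w)$ is a
contraction for $N$.
\end{proof}

\subsection{The stochastic equation and its linearisation}

Noise and initial condition are those of \cite{KS}.

\begin{assumption}
$W$ is a $Q$-Wiener process on $H$, the operator $\sqrt Q$ is Hilbert--Schmidt from
$H$ to $X$, and $v(0)=\hat v+\eps\eta$ with $\eta\in X$.
\end{assumption}

In particular $W$ is an $X$-valued Wiener process. We use the following fact
\cite[Chapter 5]{DZ}. If $A$ generates a $C_0$-semigroup $S$ on a separable Hilbert
space, and $W$ is a Wiener process with values in that space, then
$S(t)\eta+\int_0^tS(t-s)\,dW(s)$ has a continuous version and is a weak solution of
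$dY=AY\,dt+dW$, $Y(0)=\eta$. So there is an adapted Gaussian process $Y$ with paths
in $C([0,T];X)$ and
\[
dY=\nu\Delta Y\,dt+dW,\qquad Y(0)=\eta .
\]
Set
\[
G(t,h)=b\big[f(\hat v_t+h)-f(\hat v_t)\big],\qquad B(t)h=bf'(\hat v_t)h,\qquad
\lin_t=\nu\Delta+B(t).
\]
The equation for $u(t)=v(t)-\hat v_t$ and its linearisation are
\begin{align}
du&=[\nu\Delta u+G(t,u)]\,dt+\eps\,dW,& u(0)&=\eps\eta,\label{eq:u}\\
dz&=\lin_tz\,dt+dW,& z(0)&=\eta.\label{eq:z}
\end{align}
We subtract $Y$, as is customary for additive noise. For paths in $C([0,T];X)$ the
two equations are then equivalent to
\begin{equation}\label{mild}
u=\eps Y+p*G(u),\qquad z=Y+p*(Bz).
\end{equation}

\begin{proposition}\label{prop:ex}
Each of \eqref{eq:u} and \eqref{eq:z} has a unique adapted solution with paths in
$C([0,T];X)$.
\end{proposition}

\begin{proof}
Existence of $z$ is Lemma \ref{lem:heat}(ii). For $u$, let $f_n$ agree with $f$ on
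$[-n,n]$ and be continued by constants, and define $G_n$ accordingly. The difference
quotients of $bf_n$ lie in $[-\mu_n,b\eta_1]$ for some $\mu_n>0$. Lemma
\ref{lem:heat}(ii) gives adapted solutions of $u_n=\eps Y+p*G_n(u_n)$.

Fix a path and let $n\ge1+\eps\|Y\|_T$. Then $G_n(\eps Y)=G(\eps Y)$ is bounded by
a constant $\Gamma$ that does not depend on $n$. The function
$w=e^{\mu_nt}(u_n-\eps Y)$ satisfies
\[
w=p*\big(\theta w+e^{\mu_nt}G(\eps Y)\big)\qquad\text{for a function $\theta$ with }
0\le\theta\le\mu_n+b\eta_1 .
\]
Since $p_t$ contracts the supremum norm, Gronwall's inequality gives
$|u_n-\eps Y|\le\Gamma Te^{b\eta_1T}$. For large $n$ the truncation is therefore
inactive, and $u_n$ solves \eqref{eq:u}.

If $w$ is the difference of two solutions of \eqref{eq:u}, or of \eqref{eq:z},
testing its equation with $w$ and using ({\bf B}) gives
$\frac d{dt}\|w\|_{L^2}^2\le2b\eta_1\|w\|_{L^2}^2$. Hence $w=0$, and $u=\lim u_n$ is
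adapted.
\end{proof}

The uniqueness argument only requires $w\in L^2(0,T;H^1(\R))$ and
$\partial_tw\in L^2(0,T;H^{-1}(\R))$. It thus applies to the variational solutions
considered in \cite{KS}, and shows that they coincide with ours. The same holds for
the linear equations below.

\section{Multiscale Analysis}

\subsection{First-order phase and fluctuations}

We recall the processes of \cite{KS}. For $0<m<\infty$, let
$C_0^m(t)=\int_0^tc_0^m(s)\,ds$, where
\begin{align}
dc_0^m&=-m\,c_0^m\,dt+m\lb\Psi_t,dW\rb,& c_0^m(0)&=m\lb\eta,\Psi\rb,\label{eq:c0}\\
du_0^m&=[\lin_tu_0^m-c_0^m\varphi_t]\,dt+dW,& u_0^m(0)&=\eta.\label{eq:u0}
\end{align}
For $m=\infty$, put $\Pi_th=h-\lb h,\Psi_t\rb\varphi_t$ and
\[
\beta(t)=\lb\eta,\Psi\rb+\int_0^t\lb\Psi_s,dW(s)\rb .
\]
At $t=0$ set $C_0^\infty(0)=0$ and $u_0^\infty(0)=\eta$. For $t>0$ let
$C_0^\infty(t)=\beta(t)$, and let $u_0^\infty(t)$ be the value of the solution of
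\begin{equation}\label{eq:uinf}
dw=\lin_tw\,dt+\Pi_t\,dW,\qquad w(0)=\Pi_0\eta .
\end{equation}
In \cite{KS} these two processes are called $C_0$ and $u_0$, and the solution of
\eqref{eq:uinf} is written in its variation-of-constants form
$P_{t,0}\Pi_0\eta+\int_0^tP_{t,s}\Pi_s\,dW(s)$, with $P_{t,s}$ the evolution family
of $\lin_t$.

\begin{lemma}\label{lem:phase}
For every $m\in(0,\infty]$,
\[
u_0^m(t)=z(t)-C_0^m(t)\,\varphi_t\qquad\text{and}\qquad |C_0^m|_T\le|\beta|_T .
\]
\end{lemma}

\begin{proof}
By \eqref{ode}, $\partial_t\varphi_t=\lin_t\varphi_t$. If $C$ is a continuous real
semimartingale, the product rule shows that $w=z-C\varphi_t$ solves
\[
dw=\lin_tw\,dt+dW-\varphi_t\,dC,\qquad w(0)=\eta-C(0)\varphi .
\]
This is \eqref{eq:u0} for $C=C_0^m$, $m<\infty$, and it is \eqref{eq:uinf} for
$C=\beta$. Uniqueness gives the first claim; for $m=\infty$ and $t=0$ it holds by
definition.

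The second claim is clear for $m=\infty$. For $m<\infty$, the integrated form of
\eqref{eq:c0} is $\dot C_0^m=m(\beta-C_0^m)$. Hence
\begin{equation}\label{average}
C_0^m(t)=\int_0^tme^{-m(t-s)}\beta(s)\,ds ,
\end{equation}
and the kernel has mass at most one.
\end{proof}

The identity $u_0^m-u_0^\infty=(C_0^\infty-C_0^m)\varphi_t$ contained in this lemma
is used in \cite[Lemma 3.4]{KS} to pass to the limit in $m$.

\subsection{The decomposition}\label{sec:main}

For $q\in[0,1]$ define, with $\inf\emptyset=T$,
\[
\tau_{q,\eps}=\inf\{t\in[0,T]:\|u(t)\|_{X_t}\ge\eps^{1-q}\},\qquad
\tau^m_{q,\eps}=\inf\{t\in[0,T]:|C_0^m(t)|\ge\eps^{-q}\}.
\]

\begin{theorem}\label{thm:main}
Let $m\in(0,\infty]$, $\eps\in(0,1]$ and $q\in[0,1]$. On
$\{\tau_{q,\eps}\wedge\tau^m_{q,\eps}=T\}$,
\[
v(t)=\hat v\big(\cdot+ct+\eps C_0^m(t)\big)+\eps u_0^m(t)+\eps r^m(t)
\qquad\text{with}\qquad \|r^m\|_T\le\alpha(T)\,\eps^{1-2q},
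\]
where the deterministic constant $\alpha(T)$ does not depend on $m,\eps,q$. If
$q>0$, then, uniformly in $m$,
\[
\lim_{\eps\to0}P\big[\tau_{q,\eps}\wedge\tau^m_{q,\eps}=T\big]=1 .
\]
\end{theorem}

\begin{proof}
Let $\ell=b\max_{[-1,2]}(|f'|\vee|f''|)$, and let $K$ be the corresponding constant
of Lemma \ref{lem:heat}. Fix a path, and suppose that $\|u\|_\tau\le1$ for some
$\tau\le T$. Then $|u|\le1$ on $[0,\tau]\times\R$, and there
\[
|G(u)|\le\ell|u|,\qquad
|G(u)-\eps Bz|\le|B(u-\eps z)|+|G(u)-Bu|\le\ell\big(|u-\eps z|+u^2\big).
\]
By \eqref{mild} we have $u=\eps Y+p*G(u)$ and $u-\eps z=p*(G(u)-\eps Bz)$. Since
$\|u^2\|_{H_t}\le\|u\|_{X_t}^2$, Lemma \ref{lem:heat}(i) gives
\begin{equation}\label{key}
\|u\|_\tau\le K\eps\|Y\|_\tau,\qquad \|u-\eps z\|_\tau\le K\|u\|_\tau^2 .
\end{equation}

\emph{The remainder.} Put $y=\eps C_0^m(t)$. By Lemma \ref{lem:phase},
\begin{equation}\label{split}
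\eps r^m(t)=\big[u(t)-\eps z(t)\big]-\big[\hat v_t(\cdot+y)-\hat v_t-y\varphi_t\big].
\end{equation}
On $\{\tau_{q,\eps}\wedge\tau^m_{q,\eps}=T\}$ both $\|u\|_T$ and $|y|$ are at most
$\eps^{1-q}\le1$, by continuity. So \eqref{key} and \eqref{taylor} give
$\eps\|r^m\|_T\le(K+K_0)\,\eps^{2-2q}$, and we may take $\alpha(T)=K+K_0$.

\emph{The probability.} The random variable
\[
\Xi=\max\{K\|Y\|_T,\ |\beta|_T\}
\]
is almost surely finite and does not depend on $m$ or $\eps$. Suppose that
$\Xi<\eps^{-q}$. Then $\tau^m_{q,\eps}=T$ by Lemma \ref{lem:phase}. Moreover
$\|u(0)\|_X\le\eps\,\Xi<\eps^{1-q}$. For $\tau=\tau_{q,\eps}$, continuity therefore
gives $\|u\|_\tau\le\eps^{1-q}\le1$, with $\|u\|_\tau=\eps^{1-q}$ if $\tau<T$. But
\eqref{key} shows that $\|u\|_\tau\le\eps\,\Xi<\eps^{1-q}$. Hence $\tau=T$, and
\begin{equation}\label{prob}
P\big[\tau_{q,\eps}\wedge\tau^m_{q,\eps}=T\big]\ge P\big[\Xi<\eps^{-q}\big].
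\end{equation}
For $q>0$ the right-hand side tends to one.
\end{proof}

\begin{remark}
Theorems 3.3 and 3.5 of \cite{KS} are the case $q<\frac12$, in which the remainder
is of lower order. The proof there also takes $\eps$ small, and it also needs $q>0$
for the limit. This cannot be avoided, since $\tau^m_{0,\eps}$ does not depend on
$\eps$.
\end{remark}

\begin{remark}
The proof gives a little more. On $\{\eps\,\Xi<1\}$ the case $q=1$, combined with
\eqref{key} and \eqref{split}, yields $\|r^m\|_T\le\alpha(T)\,\Xi^2\eps$ for all $m$.
Also, $(Y,\beta)$ is a Gaussian element of $C([0,T];X\times\R)$, so
$E\,e^{\kappa\Xi^2}<\infty$ for some $\kappa>0$ by Fernique's theorem
\cite[Chapter 2]{DZ}. The exceptional probability in \eqref{prob} is thus
$O(\exp(-\kappa\eps^{-2q}))$.
\end{remark}

\subsection{Orthogonality and the nonlinear phase}\label{sec:extra}

The abstract and introduction of \cite{KS} describe the result in two further ways:
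the decomposition is orthogonal, and $\eps C_0^m$ approximates the nonlinear phase
defined, for $m<\infty$, by
\begin{equation}\label{eq:C}
\dot C^m=m\,\big\lb v(t)-\hat v_t(\cdot+C^m),\,\Psi_t(\cdot+C^m)\big\rb,\qquad C^m(0)=0 .
\end{equation}
Both statements follow from the estimates above.

\begin{proposition}
\begin{enumerate}[(i)]
\item For $t>0$, $u_0^\infty(t)$ is orthogonal to $\varphi_t$ in $L^2(\rho_t)$.
\item There are constants $\delta,K_1>0$, not depending on $m,\eps,q$, with the
following property. If $\eps^{1-q}\le\delta$, then on $\{\Xi<\eps^{-q}\}$ the solution
of \eqref{eq:C} exists on $[0,T]$ and $|C^m-\eps C_0^m|_T\le5K_1\eps^{2-2q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{ode}, $(\partial_t+\lin_t)\Psi_t=0$. By Lemma \ref{lem:wave},
$\Psi,\Psi',\Psi''$ belong to $\rho H$, so they define continuous functionals on $H$.
After a spatial cut-off we may therefore test \eqref{eq:z} with $\Psi_t$, which gives
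$\lb z(t),\Psi_t\rb=\beta(t)$. Now Lemma \ref{lem:phase} shows that
$\lb u_0^\infty(t),\Psi_t\rb=0$.

(ii) Put $\sigma=\eps^{1-q}$. On the given event $\|u\|_T\le\sigma$ and
$\eps|C_0^m|_T<\sigma$. At $C^m=y$, a change of variables turns the bracket in
\eqref{eq:C} into
\[
\big\lb u(t,\cdot-y)+\hat v_t(\cdot-y)-\hat v_t,\,\Psi_t\big\rb=:\eps\beta(t)-y+e(t,y),
\]
which is continuous in $t$ and locally Lipschitz in $y$. For $|y|\le1$ we have
$\|u(t,\cdot-y)-u(t)\|_{H_t}\le e^{|c|/(2\nu)}|y|\sigma$. Together with \eqref{key},
\eqref{taylor} and $\lb z(t),\Psi_t\rb=\beta(t)$, this gives
$|e(t,y)|\le K_1(\sigma^2+y^2)$ for a constant $K_1$. By \eqref{average},
\[
C^m(t)-\eps C_0^m(t)=\int_0^tme^{-m(t-s)}\,e(s,C^m(s))\,ds .
\]
Let $\sigma\le\delta:=\min\{\frac12,\frac1{5K_1}\}$. As long as $|C^m|\le2\sigma$, the
integral is at most $5K_1\sigma^2\le\sigma$ in absolute value, so that
$|C^m|<2\sigma$. The level $2\sigma$ is therefore never reached, and the bound holds
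on all of $[0,T]$.
\end{proof}

\end{document}
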